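\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla_{\!a}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\ex}{\mathrm e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Largest Quantum Conductance of a Macroscopic Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Sharvin's formula is usually regarded as the ceiling for the conductance of independent electrons. We determine the actual ceiling, up to constants that depend only on the dimension $d\ge2$. For a sample of side $L$ at chemical potential $\mu$ and thermal energy $\theta$, the largest Landauer conductance is of order $(e^2/\pi\hbar)(k_FL)^{d-1}[\ln(\mu/\theta)]^{(d-1)/d}$. The upper bound holds for every nonnegative potential, every arrangement of hard walls and every magnetic field, with no average over disorder. A periodic bundle of wires attains it, and so exceeds Sharvin's value by a factor that is unbounded at low temperature. If only the open area of a cross section is prescribed, the optimal factor is $(\mu/\theta)^{(d-1)/d}$.
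\end{abstract}
\maketitle

\section{Introduction}

In Landauer's theory \cite{landauer} the conductance of a coherent sample is fixed by its total transmission $T(E)$,
\be
G=G_0\int_0^\infty T(E)\,[-f'(E)]\,dE ,\qquad G_0=\frac{e^2}{\pi\hbar},
\label{landauer}
\ee
where $f$ is the Fermi function at chemical potential $\mu$ and thermal energy $\theta$. For a clean contact of area $A$, counting the transverse modes below $\mu$ gives Sharvin's conductance \cite{sharvin}, of order $G_0Ak_F^{d-1}$.

Silva, Sampaio, Nassif and Nemes \cite{silva} carried Landauer's formula over to a hypercube of macroscopic side $L$ by a heuristic scaling argument. They found two classes of conductors, a diffusive one with $G=G_0(L/l_0)^{d-2}$ and a ballistic one with
\be
G=G_0\,(L/l_0)^{d-1},
\label{silva}
\ee
and identified the channel size $l_0$ in (\ref{silva}) with the Fermi wavelength. They also asked how large a conductivity can be. Their argument does not decide whether some other sample could conduct better than (\ref{silva}).

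Sharvin's value is still treated as the limit for independent electrons \cite{agrait}, and the ``superballistic'' flows that exceed it rely on collisions between electrons \cite{guo,stern}. Mode counting, however, is not a proof. It leaves out resonant tunneling, by which an evanescent mode can transmit perfectly in a narrow range of energies \cite{ricco}. The closest quantitative results concern more restricted settings. The ballistic conductance of a given crystal can be computed from its Fermi surface \cite{schep}. For periodic lattice wires, the length of the spectrum is bounded by four times the trace norm of the hopping across a section \cite{kutsenko}, a bound that diverges in the continuum limit. In optics there are bounds on the channels that connect two bodies through empty space \cite{kuang,miller}. We know of no earlier determination of the largest value of (\ref{landauer}) over all samples.

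Here we find that value up to constant factors. We put $\hbar=2m=1$ and measure energies from a lower bound of the potential, so that $\mu=k_F^2$. The letters $c,C,C_1,\dots$ denote positive constants that depend only on $d\ge2$, and $X\asymp Y$ means $cY\le X\le CY$. We assume $\Lambda\ge1$, where
\be
\Lambda=\ln(\mu/\theta),\qquad \rho_\theta=\Lambda^{(d-1)/d}/k_F .
\ee
We prove three statements.

(i) \emph{Let $\Sigma$ be any bounded surface, flat or not, that separates the source from the drain, and let $|U_\rho|$ be the volume within distance $\rho$ of it. Then}
\be
G\le C\,G_0\,k_F^d\,|U_{\rho_\theta}| .
\label{res1}
\ee

(ii) \emph{Let $G_{\max}(L)$ be the supremum of $G$ over samples for which $\Sigma$ fits in a flat $(d-1)$-dimensional cube of side $L$. For $L\ge C\rho_\theta$,}
\be
G_{\max}(L)\asymp G_0\,(k_FL)^{d-1}\,\Lambda^{(d-1)/d}.
\label{res2}
\ee
This class contains every hypercube of side $L$ with insulating side walls, whatever its interior and its leads.

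(iii) \emph{Let $G^{\rm open}_{\max}(A)$ be the supremum over samples separated by a plane whose open part is bounded and has area at most $A$. Then}
\be
G^{\rm open}_{\max}(A)\asymp G_0\,A\,k_F^{d-1}\,(\mu/\theta)^{(d-1)/d}.
\label{res3}
\ee
\emph{The upper bound always holds, and the lower bound holds when the right side exceeds $CG_0$.}

The setting is as follows. The electrons move in an open set $D\subset\mathbb R^d$ with hard walls, under
\be
H=-\na^2+V,\qquad \na=\nabla-i\mathbf a,\qquad V\ge0 ,
\ee
with $V$ and $\mathbf a$ real and locally bounded. Precisely, $H$ is the operator of the form $q(\phi,\phi)=\int(|\na\phi|^2+V|\phi|^2)$ on the closure $\cQ$ of $C_c^\infty(D)$. All functions are extended by zero outside $D$. The leads may be straight or periodic, of any width and in any finite number.

The separating surface $\Sigma$ is a nonempty compact set such that $D\setminus\Sigma$ is the union of two disjoint open sets, $D_-$ on the side of the source and $D_+$ on the side of the drain. We write $U_r=\{x:\dist(x,\Sigma)<r\}$.

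Let $\psi_\nu(E)$, $\nu=1,\dots,N(E)$, be the scattering states that come from the source, normalized to $\delta(E-E')$. They are bounded solutions of $H\psi=E\psi$ and lie locally in $\cQ$. A combination $\psi=\sum_\nu z_\nu\psi_\nu$ carries the current
\be
J(\psi)=2\,{\rm Im}\int_D\bar\psi\,\na\psi\cdot\nabla\chi ,
\label{current}
\ee
where $\chi=\min\{1,\dist(x,\Sigma)/r\}$ in $D_+$ and $\chi=0$ elsewhere. By current conservation, $J$ does not depend on $r>0$.

We need only two standard properties of these states. The first is their relation to the transmission matrix $t$ \cite{baranger},
\be
2\pi J(\psi)=z^\dagger t^\dagger t\,z,\quad 0\le t^\dagger t\le1,\quad T=\tr t^\dagger t .
\label{unit}
\ee
The second is that they form part of an eigenfunction expansion of $H$. Hence $\sum_\nu\int\ex^{-\tau E}|\psi_\nu(E,x)|^2dE$ is at most the diagonal of the heat kernel. The diamagnetic inequality states that a magnetic field and a potential $V\ge0$ cannot increase the modulus of a Dirichlet or Neumann heat kernel \cite{hs}, and hard walls cannot increase it either. The diagonal is therefore at most $(4\pi\tau)^{-d/2}$. Taking $\tau=k^{-2}$ gives, for almost every $x$,
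\be
\sum_\nu\int_0^{k^2}|\psi_\nu(E,x)|^2\,dE\le k^d .
\label{dos}
\ee

\section{The Macroscopic Regime}

Fix $k>0$ and $\rho\ge1/k$, and put $\cN=k^d|U_\rho|$. Since $U_\rho$ contains a ball of radius $\rho$, we have $\cN\ge c$. We shall prove
\be
\int_0^{k^2}\!\big(T-C\cN\big)_+\,dE\le48\pi k^2\cN\;2^{-(k\rho)^{d/(d-1)}},
\label{main}
\ee
where $(\cdot)_+$ is the positive part. The idea is that, if many more than $\cN$ channels conduct, most of them must grow exponentially away from $\Sigma$. Inequality (\ref{dos}) allows this only on a small set of energies.

We use two elementary estimates. For the first, let $\psi$ be a solution with $E\le k^2$, and let $\eta$ be a real Lipschitz function of compact support. Testing the equation with $\eta^2\psi$ gives $q(\eta\psi,\eta\psi)=E\|\eta\psi\|^2+\|\psi\nabla\eta\|^2$. Since $V\ge0$,
\be
\|\na(\eta\psi)\|^2\le k^2\|\eta\psi\|^2+\|\psi\nabla\eta\|^2 .
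\label{cacc}
\ee

For the second, let $B$ be a finite union of cubes of a grid of side $b$, and let $\lambda>0$. After imposing at most
\be
3\,\big(b^{-1}+\sqrt\lambda\,\big)^d\,|B|
\label{count}
\ee
linear conditions on a function $\phi$, we have
\be
\int_B|\phi|^2\le\frac1\lambda\int_B|\na\phi|^2 .
\label{poinc}
\ee
Indeed, by the diamagnetic inequality, the heat trace at time $1/\lambda$ of the Neumann operator $-\na^2$ on one cube is at most
\[
\Big(\sum_{j\ge0}\ex^{-\pi^2j^2/b^2\lambda}\Big)^d\le\big(1+b\sqrt\lambda\,\big)^d .
\]
So at most $3(1+b\sqrt\lambda)^d$ of its eigenvalues lie below $\lambda$. In each cube we require $\phi$ to be orthogonal to the corresponding eigenfunctions.

Now fix $E\le k^2$ and define
\be
F_r(\psi)=\int_{U_r}\big(|\na\psi|^2+k^2|\psi|^2\big).
\ee
This is a nonnegative Hermitian form in the amplitudes $z\in\mathbb C^{N(E)}$, and it increases with $r$. We follow it through $p$ shells, with
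\be
p=\big\lceil(k\rho)^{d/(d-1)}\big\rceil,\quad \delta=\frac{\rho}{8p},\quad r_i=\frac\rho4+2i\delta ,
\ee
so that $r_0=\rho/4$ and $r_p=\rho/2$. For $0\le i<p$ let $S_i$ be the shell $r_i<\dist(x,\Sigma)<r_i+\delta$. Let $\eta_i$ equal 1 on $U_{r_i}$ and fall linearly with the distance to 0 across $S_i$.

First apply (\ref{poinc}) to $\eta_i\psi$, with $\lambda=2k^2$, on the grid cubes of diameter $\rho/4$ that meet $U_{\rho/2}$. These cubes lie in $U_\rho$, so by (\ref{count}) the cost is at most $C\cN$ conditions on $z$. Under these conditions $k^2\|\eta_i\psi\|^2\le\frac12\|\na(\eta_i\psi)\|^2$, and (\ref{cacc}) gives
\be
F_{r_i}(\psi)\le\frac32\|\na(\eta_i\psi)\|^2\le\frac3{\delta^2}\int_{S_i}|\psi|^2 .
\ee

Next apply (\ref{poinc}) to $\psi$, with $\lambda=12/\delta^2$, on the union $B_i$ of the grid cubes of diameter $\delta$ that meet $S_i$. This costs at most $C\delta^{-d}|B_i|$ further conditions. Points of $B_i$ are at a distance from $\Sigma$ between $r_i-\delta$ and $r_{i+1}$. We conclude that
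\be
F_{r_{i+1}}\ge4F_{r_i}
\label{step}
\ee
on a subspace of codimension $m_i\le C\cN+C\delta^{-d}|B_i|$.

Each point of $U_\rho$ belongs to at most two of the sets $B_i$. Also $p^{d-1}\le2^{d-1}(k\rho)^d$, by the choice of $p$. Therefore
\be
\sum_{i<p}m_i\le Cp\,\cN+C\,\frac{p^d}{(k\rho)^d}\,\cN\le C_1\,p\,\cN .
\label{total}
\ee

Put $n=\lceil2C_1\cN\rceil$, and let $\cW$ be any $n$-dimensional space of amplitudes on which $F_{r_0}$ is positive definite. We take determinants and traces in an orthonormal basis of $\cW$. All eigenvalues of $F_{r_{i+1}}$ relative to $F_{r_i}$ are at least 1. By (\ref{step}) and the min-max principle, at least $n-m_i$ of them are at least 4. Multiplying over the shells and using (\ref{total}),
\be
\frac{\det_\cW F_{r_p}}{\det_\cW F_{r_0}}\ge4^{\,np-\sum_im_i}\ge2^{np}.
\ee
The inequality between arithmetic and geometric means then yields
\be
\tr_\cW F_{r_p}\ge n\,2^p\,\big({\det}_\cW F_{r_0}\big)^{1/n}.
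\label{growth}
\ee

It remains to bound the two ends. At the inner end, (\ref{current}) with $r=r_0$ gives $|J|\le F_{r_0}/(kr_0)\le4F_{r_0}$. By (\ref{unit}),
\be
F_{r_0}\ge t^\dagger t/8\pi .
\label{inner}
\ee
At the outer end, use (\ref{cacc}) with $\eta=1$ on $U_{\rho/2}$, $\eta=0$ outside $U_\rho$ and $|\nabla\eta|\le2/\rho\le2k$. This gives
\be
F_{r_p}(\psi)\le6k^2\int_{U_\rho}|\psi|^2 .
\label{outer}
\ee

Let $T_1\ge T_2\ge\dots$ be the eigenvalues of $t^\dagger t$, continued by zeros. Whenever $T_{ln}>0$, let $\cW_l$ be spanned by the eigenvectors with indices $(l-1)n+1,\dots,ln$. From (\ref{growth}) and (\ref{inner}),
\be
n\,T_{ln}\le8\pi\,2^{-p}\,\tr_{\cW_l}F_{r_p}.
\ee
The spaces $\cW_l$ are mutually orthogonal. The first $n$ eigenvalues add up to at most $n$, and the remaining ones to at most $\sum_{l\ge1}nT_{ln}$. With (\ref{outer}) we obtain
\be
T(E)\le n+48\pi k^2\,2^{-p}\sum_\nu\int_{U_\rho}|\psi_\nu(E)|^2 .
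\ee
Since $n\le C\cN$, integrating over $E$ with (\ref{dos}) proves (\ref{main}).

We now pass to the conductance. The weight $-f'$ has integral at most 1 and never exceeds $1/4\theta$. Take $\rho=\rho_\theta$ and $k=2k_F$ in (\ref{main}). The last factor there is at most $2^{-2\Lambda}\le\theta/\mu$, so the energies below $4\mu$ contribute at most $Ck_F^d|U_{\rho_\theta}|$ to $G/G_0$.

On the interval $[4^j\mu,4^{j+1}\mu]$, $j\ge1$, we have $-f'\le\theta^{-1}\ex^{-(4^j-1)\mu/\theta}$. Applying (\ref{main}) with $k=2^{j+1}k_F$, we find that these intervals contribute at most
\be
Ck_F^d|U_{\rho_\theta}|\sum_{j\ge1}2^{j(d+2)}\,\frac\mu\theta\,\ex^{-(4^j-1)\mu/\theta}.
\label{tail}
\ee
The sum is bounded because $\mu/\theta\ge1$. This proves (\ref{res1}).

If $\Sigma$ lies in a flat cube of side $L\ge\rho_\theta$, then $|U_{\rho_\theta}|\le2\rho_\theta(3L)^{d-1}$, and the upper bound in (\ref{res2}) follows. For such a sample, (\ref{main}) with $k\rho=cs$ also shows how rare large transmission is. For $C\le s\le kL$,
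\be
\frac{\big|\{E<k^2:T\ge s(kL)^{d-1}\}\big|}{k^2}\le C\,\ex^{-c\,s^{d/(d-1)}}.
\label{rare}
\ee

Two ingredients of this proof come from the theory of elliptic equations. Following the growth of a Gram determinant is a method of Colding and Minicozzi and of Li \cite{cm,li}, developed for counting harmonic functions. Iterating (\ref{cacc}) over shells, with finitely many conditions in each, appears in the work of Bebendorf and Hackbusch \cite{bh}. The exponent $d/(d-1)$ arises here from the balance in (\ref{total}) between the states in the shells and the $\cN$ states available for resonance in the whole layer.

\section{The Resonant Regime}

We now construct a sample that attains (\ref{res2}). It is a periodic structure, and its leads continue the same pattern. In this case the $\psi_\nu$ are the right-moving Bloch waves and $T(E)$ is their number \cite{schep}.

Let $E_j(\kappa)$ be the band energies of a periodic wire, in increasing order, at Bloch phase $\kappa$. They are continuous, periodic and piecewise analytic in $\kappa$ \cite{kuchment}. Hence $T(E)\ge1$ for almost every $E$ between $E_j(0)$ and $E_j(\pi)$. Our task is to pack many wires into a small cross section while keeping a low band of each as wide as possible.

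Take $\mathbf a=0$ and an integer $M\ge2$. We divide the prism $\mathbb R\times(0,1)^{d-1}$ into $M^{d-1}$ wires of period $\ell=2M^{d-1}$ along $x_1$. One period contains $M^{d-1}$ stations of unit length, separated by gaps of unit length. We label the stations, in any order, by the indices $\alpha\in\{1,\dots,M\}^{d-1}$.

At station $\alpha$, split the range $(0,1)$ of the $l$th transverse coordinate into $M$ consecutive intervals. Interval number $\alpha_l$ has length $\frac12+\frac1{2M}$, and each of the others has length $\frac1{2M}$. Across the gaps, interpolate the endpoints linearly, so that their slopes are at most $\frac12$. Wire $\beta$ consists of the points whose $l$th transverse coordinate lies in the open interval number $\beta_l$, for every $l$. Its boundary is a hard wall.

Each wire has two properties. At its own station it contains a cavity, a cube of side $\frac12$ with Dirichlet ground energy $\varepsilon_0=4d\pi^2$. It also contains the ball of radius $s=1/(6M)$ about every point of its center line, and this line passes through the centers of its cavities.

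We claim that, with $V=0$, each wire has a band for which
\be
E_j(0)\le\varepsilon_0+1,\qquad E_j(\pi)-E_j(0)\ge\ex^{-CM^d}.
\label{band}
\ee
Let $p_\tau(x,y)\ge0$ be the heat kernel of the infinite wire. The heat kernel at Bloch phase $\kappa$ is $\sum_{w\in\mathbb Z}\ex^{i\kappa w}p_\tau(x,y+w\ell\hat x_1)$. Thus $Z(\kappa,\tau)=\sum_j\ex^{-\tau E_j(\kappa)}$ satisfies
\be
Z(0,\tau)-Z(\pi,\tau)\ge2\int_{\rm cell}p_\tau(x,x+\ell\hat x_1)\,dx .
\label{images}
\ee
Comparison with the free heat kernel gives $Z(0,1)\le C\ell$.

Choose points $y_0,\dots,y_K$ on the center line, running from the center of one cavity to the center of the next in steps no longer than $s/4$. We can take $K\le CM\ell\le CM^d$. Let $b_i$ be the ball of radius $s/4$ about $y_i$.

Comparison with the Dirichlet heat kernel of a ball of radius $s$ gives $p_{s^2}\ge cs^{-d}$ on $b_i\times b_{i+1}$. Composing $K$ such steps, we get $p_{Ks^2}\ge\ex^{-CM^d}$ on $b_0\times b_K$. Comparison with the cavity gives $p_{\tau'}\ge c\,\ex^{-\varepsilon_0\tau'}$ on $b_0\times b_0$ for $\tau'\ge1$. Since $b_K=b_0+\ell\hat x_1$, the semigroup property and (\ref{images}) imply
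\be
Z(0,\tau)-Z(\pi,\tau)\ge2\,\ex^{-\varepsilon_0\tau-C_2M^d}
\label{diff}
\ee
for every $\tau\ge Ks^2+1$.

The bands with $E_j(0)>\varepsilon_0+1$ contribute at most $C\ell\,\ex^{-(\varepsilon_0+1)(\tau-1)}$ to the left side. For $\tau=C_3M^d$ with $C_3$ large, this is less than half of the right side. There are at most $C\ell$ other bands, so one of them satisfies
\be
\ex^{-\tau E_j(0)}-\ex^{-\tau E_j(\pi)}\ge\frac{\ex^{-\varepsilon_0\tau-C_2M^d}}{C\ell}.
\ee
The left side is at most $\tau[E_j(\pi)-E_j(0)]$, because the energies are nonnegative. This proves (\ref{band}).

Put $\mu_0=\varepsilon_0+2$. In each wire we add the constant potential $V\ge0$ that centers the interval $[E_j(0),E_j(0)+\ex^{-CM^d}]$ at $\mu_0$. We then multiply all lengths by $\sqrt{\mu_0}/k_F$. The resulting bundle has side $\sqrt{\mu_0}/k_F$, and
\be
T(E)\ge M^{d-1}\quad\text{for a.e. }|E-\mu|\le\mu\,\ex^{-C_4M^d}.
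\label{bundle}
\ee

A prism of side $L\ge C/k_F$ holds at least $c(k_FL)^{d-1}$ such bundles. Choose $M=\lfloor(\Lambda/C_4)^{1/d}\rfloor$. If $M\ge2$, the window in (\ref{bundle}) contains $[\mu-\theta,\mu+\theta]$, where $-f'$ has weight $\tanh\frac12$. Hence
\be
G\ge c\,G_0(k_FL)^{d-1}M^{d-1}\ge c\,G_0(k_FL)^{d-1}\Lambda^{(d-1)/d}.
\ee
If $M<2$, then $\Lambda$ is bounded and the empty prism gives the same inequality. The proof of (\ref{res2}) is complete.

The period of this structure is of order $\rho_\theta$, so a macroscopic hypercube contains many periods. By the heat kernel bound used in (\ref{dos}), its electron density is at most $Ck_F^d$. The gain therefore persists when Sharvin's formula is written in terms of the density, as in Ref.~\cite{silva}. Letting $M\to\infty$ in (\ref{bundle}) shows that at $\theta=0$ the conductance has no upper bound.

\section{An Alternative View: Fixed Open Area}

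Sharvin's formula involves only the area of the opening, whereas (\ref{res1}) charges even a tiny hole for the volume around it. Suppose now that the plane $x_1=0$ separates source from drain and meets $D$ in a bounded set $\Omega$ of area $A$. We take $\Sigma=\overline\Omega$ and show that, for every $k>0$,
\be
\int_0^{k^2}T^{d/(d-1)}\,dE\le Ck^2\big(Ak^{d-1}\big)^{d/(d-1)}.
\label{iso}
\ee

Fix $E\le k^2$ and $\psi=\sum_\nu z_\nu\psi_\nu$. Let $u$ be the trace of $\psi$ on the plane, which vanishes outside $\Omega$. Write $q_k=q+k^2\langle\cdot,\cdot\rangle$, and let $v\in\cQ$ minimize $q_k(v,v)$ among functions with trace $u$. Then $v$ depends linearly on $z$ and is $q_k$-orthogonal to all functions of zero trace.

By Kato's inequality and $V\ge0$, the function $|v|$ is a subsolution of $-\nabla^2+k^2$ in each half-space. The maximum principle gives
\be
|v(x)|\le\int_\Omega P(x,y)\,|u(y)|\,dy ,
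\ee
where $P$ is the Poisson kernel of $-\nabla^2+k^2$ for the half-space containing $x$. It satisfies $\int P(x,y)\,dx=2/k$. Two applications of the Cauchy-Schwarz inequality yield
\begin{gather}
\int|v||\psi|\le\|u\|\,\big(2Y/k\big)^{1/2},
\label{vpsi}\\
Y(\psi)=\int_\Omega dy\int dx\,P(x,y)\,|\psi(x)|^2 .
\nonumber
\end{gather}

The function $v$ decays exponentially and $\psi$ is bounded. The argument of (\ref{cacc}) gives the same behavior for their local energies, so no terms at infinity arise below.

Testing the equation for $\psi$ with $v$, and noting that $\psi-v$ has zero trace, we get
\be
q_k(v,v)=q_k(v,\psi)=(E+k^2)\langle v,\psi\rangle .
\label{energy}
\ee
Next test it with the function equal to $v-(1-\chi)\psi$ for $x_1>0$ and to zero for $x_1<0$. This function has zero trace and is therefore admissible. The part of $q_k(v,\psi)$ that comes from $x_1>0$ equals the same part of $q_k(v,v)$ and is real. Taking imaginary parts gives
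\be
J(\psi)=2(E+k^2)\,{\rm Im}\int_{x_1>0}\bar v\,\psi .
\label{flux}
\ee

Tile the plane with faces of side $b$ and erect a cube on each. We apply the trace and Poincar\'e inequalities to $|v|$, using $|\nabla|v||\le|\na v|$. If $\Omega$ covers at most half of a face, then $u$ vanishes on the other half, and
\be
\int_{\rm face}|u|^2\le Cb\int_{\rm cube}|\na v|^2 .
\ee
There are at most $2A/b^{d-1}$ other faces. For these the same inequality holds with an extra term $Cb^{-1}\int_{\rm cube}|v|^2$. We absorb that term by (\ref{poinc}) with $\lambda=b^{-2}$, at the cost of $C$ conditions per cube. Thus $\|u\|^2\le Cb\,q_k(v,v)$ on a subspace of codimension at most $CA/b^{d-1}$.

On this subspace, (\ref{vpsi}) and (\ref{energy}) give $\|u\|\le Cbk^2(Y/k)^{1/2}$, and then (\ref{flux}) gives $|J|\le Cbk^3Y$. On its orthogonal complement we use $t^\dagger t\le1$. Taking the trace,
\be
T(E)\le\frac{CA}{b^{d-1}}+Cb\,k^3\,y(E),\quad y=\sum_\nu Y(\psi_\nu).
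\ee
Optimizing over $b$ gives $T^{d/(d-1)}\le CA^{1/(d-1)}k^3y$. By (\ref{dos}), $\int_0^{k^2}y\,dE\le2Ak^{d-1}$. This proves (\ref{iso}).

H\"older's inequality bounds $(G/G_0)^{d/(d-1)}$ by the integral of $T^{d/(d-1)}(-f')$. We use $-f'\le1/4\theta$ below $4\mu$ and sum the higher energies as in (\ref{tail}). The result is the upper bound in (\ref{res3}).

For the lower bound, take the empty tube $\mathbb R\times(0,1)^{d-1}$ and insert a hard diaphragm at every integer $x_1$. Each diaphragm has a central hole in the shape of a $(d-1)$-dimensional cube of side $r\le\frac12$.

The lowest antiperiodic state of the empty tube, $\phi=\prod_{l=1}^d\sin\pi x_l$, vanishes on the diaphragms. Hence $E_1(\pi)=d\pi^2$.

For the periodic problem let $g$ be a periodic bump with $0\le g\le1$ and $|\nabla g|\le C/r$. It is supported in the cubes of side $r$ centered on the holes and equals 1 on the concentric cubes of side $r/2$. Put $\tilde q=q-d\pi^2\langle\cdot,\cdot\rangle$, with integrals over one period. Integration by parts gives
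\[
\tilde q(|\phi|,|\phi|)=0,\qquad \tilde q(|\phi|,g)\le-cr^{d-1},
\]
while $\tilde q(g,g)\le Cr^{d-2}$. The trial function $|\phi|+\epsilon rg$, with a small constant $\epsilon$, now shows that $E_1(0)\le d\pi^2-cr^d$.

Add the constant potential $V=cr^d/2$, and rescale so that $d\pi^2$ becomes $\mu$. The tube then has $T\ge1$ for $|E-\mu|\le c\mu r^d$, while its open area at $x_1=0$ is $C(r/k_F)^{d-1}$. With $r=\frac12(\theta/\mu)^{1/d}$, each tube conducts at least $cG_0$. An open area $A$ allows at least $cAk_F^{d-1}(\mu/\theta)^{(d-1)/d}$ tubes in parallel, under the condition stated in (iii). This completes the proof of (\ref{res3}), and also shows that the power $d/(d-1)$ in (\ref{iso}) cannot be raised.

\section{Concluding Remarks}

At any fixed positive temperature, no sample has a conductance that grows faster than $L^{d-1}$. The ballistic exponent of Ref.~\cite{silva} is thus the largest possible one. The channel size in (\ref{silva}), however, can be smaller than the Fermi wavelength. By (\ref{res2}), its least value is
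\be
l_0\asymp k_F^{-1}\,\big[\ln(\mu/\theta)\big]^{-1/d}.
\ee
In three dimensions the largest conductivity $G/L$ of a cube is of order $G_0k_F^2L\,[\ln(\mu/\theta)]^{2/3}$.

The results concern independent electrons, and they do not address the Drude regime. The constants have not been optimized, so the formulas give the dependence on size and temperature rather than numerical values. The upper bounds hold for straight and periodic leads alike, while the examples that attain them use periodic leads. Finding the best constant in (\ref{res2}) remains open.

\begin{thebibliography}{88}

\bibitem{landauer} R. Landauer, IBM J. Res. Dev. {\bf 1}, 223 (1957); Y. Imry and R. Landauer, Rev. Mod. Phys. {\bf 71}, S306 (1999).
\bibitem{sharvin} Yu. V. Sharvin, Sov. Phys. JETP {\bf 21}, 655 (1965).
\bibitem{silva} P. R. Silva, M. Sampaio, C. Nassif and M. C. Nemes, \emph{Quantum Conductance and Electrical Resistivity}, arXiv preprint (March 2003).
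\bibitem{agrait} N. Agra\"\i t, A. Levy Yeyati and J. M. van Ruitenbeek, Phys. Rep. {\bf 377}, 81 (2003).
\bibitem{guo} H. Guo, E. Ilseven, G. Falkovich and L. S. Levitov, Proc. Natl. Acad. Sci. USA {\bf 114}, 3068 (2017).
\bibitem{stern} A. Stern \emph{et al.}, Phys. Rev. Lett. {\bf 129}, 157701 (2022); arXiv:2110.15369.
\bibitem{ricco} B. Ricco and M. Ya. Azbel, Phys. Rev. B {\bf 29}, 1970 (1984).
\bibitem{schep} K. M. Schep, P. J. Kelly and G. E. W. Bauer, Phys. Rev. B {\bf 57}, 8907 (1998).
\bibitem{kutsenko} A. A. Kutsenko, \emph{Sharp spectral estimates for periodic matrix-valued Jacobi operators}, arXiv:1007.5412.
\bibitem{kuang} Z. Kuang, D. A. B. Miller and O. D. Miller, \emph{Bounds on the coupling strengths of communication channels and their information capacities}, arXiv:2205.05150.
\bibitem{miller} D. A. B. Miller, Z. Kuang and O. D. Miller, \emph{Tunneling escape of waves}, arXiv:2311.02744.
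\bibitem{baranger} H. U. Baranger and A. D. Stone, Phys. Rev. B {\bf 40}, 8169 (1989).
\bibitem{hs} D. Hundertmark and B. Simon, J. Reine Angew. Math. {\bf 571}, 107 (2004).
\bibitem{cm} T. H. Colding and W. P. Minicozzi II, Ann. of Math. {\bf 146}, 725 (1997); Invent. Math. {\bf 131}, 257 (1998).
\bibitem{li} P. Li, Math. Res. Lett. {\bf 4}, 35 (1997).
\bibitem{bh} M. Bebendorf and W. Hackbusch, Numer. Math. {\bf 95}, 1 (2003).
\bibitem{kuchment} P. Kuchment, Bull. Amer. Math. Soc. {\bf 53}, 343 (2016).

\end{thebibliography}
\end{document}
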